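\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{convention}{Conventions}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Multicast Field Sizes by Counting Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every acyclic multicast network has a linear solution over all sufficiently large finite fields. Sun, Yin, Li and Long showed that nevertheless, in each source dimension $\omega\ge3$, a solution over one field need not imply a solution over a larger one. We prove their theorem by counting lines in a projective plane, without determinants, sumset estimates or exhaustive search. The proof shows that: (i) For every $\omega\ge3$ and all prime powers $q<n$ with $(n-q)(n-q+1)<q$, some multicast network is linearly solvable over $\GF(q)$ but not over $\GF(n)$. This covers their pairs $(7,8)$ and $(16,17)$, and also the pair $(3,4)$, which they conjectured to be impossible. Two separate short arguments, in larger dimension, give their other conclusions in stronger form: (ii) The finite fields over which a multicast network is linearly solvable can be any cofinite family closed under extension; (iii) For every odd prime power $q$, some network with at most $3q^2$ receivers has minimum field size $q$ and has no linear solution over some larger field.
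\end{abstract}

\section{Introduction}

In a multicast network, a source sends $\omega$ symbols through a finite acyclic graph of unit-capacity edges to a set $T$ of receivers, each of which has maximum flow $\omega$ from the source. Coding at intermediate nodes lets all receivers recover the symbols \cite{ACLY}, and linear coding over a large finite field is enough \cite{LYC}. More precisely, there is a linear solution over $\GF(q)$ whenever $q\ge|T|$ \cite{Jaggi}. In the other direction, some networks need a field of size $\Omega(\sqrt{|T|})$ \cite{Feder,Lehman}. For $\omega=2$, linear solvability is a graph coloring problem \cite{Lehman,Fragouli}, and the following statement is true:
\begin{quote}
$(*)$ \emph{Replacing the field by a larger finite field never destroys linear solvability.}
\end{quote}

The main theorem of Sun, Yin, Li and Long \cite[Theorem 1]{SYLL} is that $(*)$ fails for every $\omega\ge3$. Their examples separate $\GF(7)$ from $\GF(8)$ and $\GF(16)$ from $\GF(17)$. The proof has three parts. An analysis of determinants reduces the solvability of a five-layer network to a condition on product sets in $\GF(q)^\times$. A multiplicative subgroup meets this condition in the smaller field, and an exhaustive search excludes the larger field. The simplest later proof we know is that of Sun, Li and Li \cite{SLL}. It keeps the first two parts and replaces the search by the Cauchy--Davenport theorem and a generalization of it.

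We give a proof that needs none of these parts. The network has one coding node for each point of the projective plane over $\GF(q)$ and one receiver for each triangle, so it is solvable over $\GF(q)$ by definition. A solution over a slightly larger field would force this plane to be a subplane of a slightly larger plane, where there is no room for it. Both assertions follow by counting the lines through a point.

Let $q_{min}$ be the size of the smallest field over which a network is linearly solvable, and $q^*_{max}$ the size of the largest field over which it is not. Our results are as follows.
\begin{itemize}
\item In every dimension $\omega\ge3$, statement $(*)$ fails for all prime powers $q<n$ with $(n-q)(n-q+1)<q$.
\item When $\omega$ is unrestricted, we determine all sets of fields over which a multicast network can be linearly solvable. In particular, $(q_{min},q^*_{max})$ can be any pair $q<n$ of prime powers in which $n$ is not a power of $q$.
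\item We give a class of networks with $q_{min}=\Theta(\sqrt{|T|})$ in which every member has $q^*_{max}>q_{min}$.
\end{itemize}

For $\omega=3$ our first network is essentially a Kneser network of Cai, Chrisnata, Etzion, Schwartz and Wachter-Zeh \cite{Cai}, who use such networks to compare vector and scalar codes. The last count in our proof is the classical one behind Bruck's bound on subplanes \cite{Bruck}. The step we add is that preserving triangles forces preserving lines.

Section~\ref{sec:main} contains the whole proof of the main theorem. Sections~\ref{sec:gap} and~\ref{sec:lower}, which it does not use, prove the second and third results. Section~\ref{sec:summary} sums up and lists open questions.

\section{Fundamental Results}\label{sec:main}

\begin{convention}
As in \cite{SYLL}, the source has $\omega$ outgoing edges, which carry symbols $x_1,\dots,x_\omega$ from a finite field $F$. Every other edge carries a linear combination of the symbols entering its tail. The code is a \emph{linear solution} if the linear forms reaching each receiver have rank $\omega$.

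All our networks have the following shape. The edge carrying $x_i$ ends at a node $u_i$. A \emph{relay} that \emph{reads} a set of symbols is a node fed by the corresponding nodes $u_i$. It has a single outgoing edge, which leads to a forwarding node. A receiver \emph{hears} a relay through an edge from that forwarding node, and hears $x_i$ through an edge from $u_i$. Each receiver has $\omega$ incoming edges.

A linear solution thus amounts to choosing one linear form for each relay, in the symbols it reads, so that every receiver hears independent forms. Each of our networks has a solution over some field. Its receivers therefore have maximum flow $\omega$, since a smaller cut would bound the rank. \hfill$\square$
\end{convention}

A projective plane of order $q$ has $q^2+q+1$ lines, with $q+1$ points on each line and $q+1$ lines through each point. Two points lie on exactly one line, and two lines meet in exactly one point. A \emph{triangle} is a set of three non-collinear points. The plane $\PG(2,q)$ has order $q$. Its points are the nonzero linear forms in $x_1,x_2,x_3$ over $\GF(q)$, taken up to scalars, and its triangles are the independent triples.

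\begin{theorem}\label{thm:main}
Let $\omega\ge3$, and let $q<n$ be prime powers with
\begin{equation}\label{eq:close}
(n-q)(n-q+1)<q.
\end{equation}
There is a multicast network of source dimension $\omega$ that is linearly solvable over $\GF(q)$ but not over $\GF(n)$. In particular, this holds for $(q,n)=(3,4)$, $(7,8)$ and $(16,17)$.
\end{theorem}

\begin{proof}
For each point of $\PG(2,q)$, take a relay that reads $x_1,x_2,x_3$. For each triangle, take a receiver that hears its three relays and $x_4,\dots,x_\omega$. Over $\GF(q)$, letting each relay send its own point gives a solution. A solution over $\GF(n)$ would assign to each point of $\PG(2,q)$ a point of $\PG(2,n)$ so that triangles go to triangles. The next lemma rules this out.
\end{proof}

\begin{lemma}\label{lem:plane}
If $q<n$ and \eqref{eq:close} holds, then no map from the points of a projective plane of order $q$ to the points of a projective plane of order $n$ takes every triangle to a triangle.
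\end{lemma}

\begin{proof}
Suppose there is such a map. It is injective, because any two points belong to a triangle, so we identify the points of the smaller plane with their images. Call the points and lines of the smaller plane \emph{old}, and the lines of the larger plane \emph{new}. Since triangles are preserved,
\begin{quote}
$(\dagger)$ a new line through two points of an old line $L$ contains no old point outside $L$.
\end{quote}

\emph{Step 1: Every old line $L$ lies in a new line.} Put $k=n-q+1$, and let $a\in L$. On each of the other $q$ old lines through $a$, choose a second point and join it to $a$ by a new line. By $(\dagger)$, these $q$ new lines are distinct and meet $L$ only in $a$. So, for every $a\in L$, the remaining $k$ new lines through $a$ cover $L$.

Suppose that $L$ lies in no new line. Then each new line misses some $a\in L$ and meets each of the $k$ covering lines through $a$ once, so it contains at most $k$ points of $L$. Covering $L$ by $k$ new lines through one of its points now gives $q+1\le1+k(k-1)$, contrary to \eqref{eq:close}.

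\emph{Step 2: The old lines do not fit.} Fix an old point $a$. By Step 1, the old points are covered by $q+1$ new lines through $a$. As $n>q$, some new line $\ell$ through $a$ contains no other old point.

The $q^2$ old lines that avoid $a$ extend to new lines, which by $(\dagger)$ are distinct and avoid $a$. Any two of them meet in an old point, hence off $\ell$. They therefore meet $\ell$ in $q^2$ distinct points other than $a$, and so $q^2\le n$. But \eqref{eq:close} gives $n<2q\le q^2$.
\end{proof}

\begin{remark}
The network of Theorem~\ref{thm:main} has $q_{min}=q$. Indeed, $(\dagger)$ holds for a solution over any field, and it requires at least $q+1$ new lines through each old point. For $q=3$ the network has $13$ relays and $234$ receivers. It refutes the conjecture in \cite{SYLL} that solvability over $\GF(3)$ implies solvability over all larger fields.
\end{remark}

\section{Possible Values of $q_{min}$ and $q^*_{max}$}\label{sec:gap}

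Using Mersenne primes, reference \cite{SYLL} also shows that $q^*_{max}$ can be very large while $q_{min}=5$. It deduces that solvability over $\GF(q^{m_1})$ and $\GF(q^{m_2})$ does not imply solvability over $\GF(q^{m_1+m_2})$. The gap $q^*_{max}-q_{min}$ was proved to be unbounded in \cite{SLL}. These statements are special cases of the following one.

\begin{theorem}\label{thm:sets}
Let $S$ be a set of prime powers. Some multicast network is linearly solvable over $\GF(q)$ exactly for $q\in S$ if and only if $S$ omits only finitely many prime powers and contains $q^e$ whenever $q\in S$ and $e\ge1$.
\end{theorem}

\begin{proof}
The conditions are necessary, because every $q\ge|T|$ admits a solution \cite{Jaggi} and a solution remains one over an extension field.

Conversely, for each prime power $n\notin S$ take the network of Lemma~\ref{lem:one} below, with one large $\omega$ for all $n$. Let these networks share the source and the nodes $u_i$. Their union is solvable over $\GF(q)$ exactly when no $n\notin S$ is a power of $q$, that is, when $q\in S$. If $S$ omits nothing, a single edge will do.
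\end{proof}

\begin{lemma}\label{lem:one}
For every prime power $n$ and all sufficiently large $\omega$, some network of source dimension $\omega$ is linearly solvable over a finite field $F$ if and only if $F$ is not a subfield of $\GF(n)$.
\end{lemma}

The idea of encoding a polynomial in a network appears in \cite{DFZ}, for networks that need not be multicast. Here we must also make several coding coefficients equal, and for this we use Ramsey's theorem \cite{Ramsey}: given $r$ and $h$, every $r$-coloring of the pairs of a sufficiently large set has an $h$-element subset whose pairs all have one color.

\begin{proof}
Let $p$ be the prime dividing $n$. Fix a rooted tree of height $n-1$ with $p$ vertices at each depth $1,\dots,n-2$ and $2p-1$ vertices at depth $n-1$. It has $h=pn$ vertices. Number them $1,\dots,h$ in order of their depth $d(v)$, and put $P(t)=\sum_v t^{d(v)}$. Then
\[
P(t)\equiv1-t^{n-1}\pmod p,\qquad P(1)=pn.
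\]
The first relation applies in characteristic $p$ and the second in every other characteristic. Together they show that $P$ vanishes on all of $F^\times$ exactly when $F$ is a subfield of $\GF(n)$.

Take a relay $z$ that reads all symbols and, for all $i<j$, a relay $y_{ij}$ that reads $x_i,x_j$. There are two types of receivers.
\begin{itemize}
\item Type I: For all $i<j$, one receiver hears $y_{ij}$ and all symbols but $x_i$. Another hears $y_{ij}$ and all symbols but $x_j$.
\item Type II: For every set $I=\{i_1<\dots<i_h\}$ of indices, a receiver hears $z$, the symbols $x_j$ with $j\notin I$, and the $h-1$ relays $y_{i_wi_v}$ in which $w$ is the parent of $v$.
\end{itemize}
The Type I receivers decode exactly when both coefficients of every $y_{ij}$ are nonzero. After scaling, we may thus write
\[
y_{ij}=x_j-t_{ij}x_i\quad(t_{ij}\ne0),\qquad z=\sum_i c_ix_i.
\]

Call $I$ \emph{uniform} if $t_{ij}$ has a constant value $t$ and $c_i$ has a constant value $c$ for indices in $I$. For such an $I$, the forms other than $z$ heard by its receiver vanish precisely on the multiples of the message with $x_{i_v}=t^{d(v)}$ for all $v$ and $x_j=0$ for $j\notin I$. On this message $z$ equals $cP(t)$. So the receiver decodes if and only if $cP(t)\ne0$.

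If $F$ is not a subfield of $\GF(n)$, choose $t\in F^\times$ with $P(t)\ne0$. Setting all $t_{ij}=t$ and all $c_i=1$ gives a solution. If $F$ is a subfield, color each pair $i<j$ by $(t_{ij},c_i,c_j)$. There are at most $n^3$ colors, so for large $\omega$ some $h$-element set $I$ is monochromatic. As $h\ge3$, this set is uniform, and its receiver fails.
\end{proof}

\begin{corollary}\label{cor:pairs}
Multicast networks with each of the following properties exist.
\begin{enumerate}
\item $q_{min}=q$ and $q^*_{max}=n$, for any given prime powers $q<n$ such that $n$ is not a power of $q$.
\item $q_{min}=5$, and there is no linear solution over any field of characteristic $2$ up to a given size.
\item There are linear solutions over $\GF(2^2)$ and $\GF(2^3)$ but not over $\GF(2^5)$.
\item There are linear solutions over $\GF(2)$ and $\GF(3)$ but not over $\GF(5)$.
\end{enumerate}
\end{corollary}

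\begin{proof}
For 1), apply Theorem~\ref{thm:sets} to the prime powers $r\ge q$ of which $n$ is not a power. For 2), apply it to the prime powers $r\ge5$ other than the powers of $2$ up to the given size. For 3) and 4), take $n=32$ and $n=5$ in Lemma~\ref{lem:one}.
\end{proof}

\section{Networks with $q_{min}=\Theta(\sqrt{|T|})$ and $q_{min}<q^*_{max}$}\label{sec:lower}

The last construction in \cite{SYLL} is a class of networks with $q_{min}=\Omega(\sqrt{|T|})$, some of which violate $(*)$. We obtain a class in which all members do. It rests on a subset-sum condition like the one for representing spikes in matroid theory (see \cite{Oxley}).

Let $\omega=m+1$, and call the symbols $x_0,\dots,x_m$. Take relays $y_i$ that read $x_0,x_i$, for $1\le i\le m$, and a relay $z$ that reads $x_1,\dots,x_m$. One receiver hears $x_0,y_1,\dots,y_m$. It decodes exactly when, after scaling, $y_i=x_i-a_ix_0$ for all $i$. Write $z=\sum_i c_ix_i$ and $s_i=a_ic_i$. The $s_i$ can be arbitrary elements of $F$.

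For $I\subseteq\{1,\dots,m\}$, let $R_I$ be a receiver that hears $z$, the $y_i$ with $i\in I$, and the $x_j$ with $j\in\{1,\dots,m\}\setminus I$. Subtracting multiples of its other inputs from $z$ leaves $(\sum_{i\in I}s_i)x_0$. Hence
\begin{equation}\label{eq:sum}
R_I\text{ decodes}\iff\sum_{i\in I}s_i\ne0.
\end{equation}

\begin{theorem}\label{thm:lower}
For every odd prime power $q$, there is a multicast network with $|T|=1+q(5q-1)/2$ and $q_{min}=q$ that is not linearly solvable over $\GF(n)$, where $n$ is the power of $2$ with $q<n<2q$.
\end{theorem}

\begin{proof}
Take $m=2q$, and include $R_I$ for every two-element set $I$. In odd characteristic, the choice $s_1=\dots=s_m=1$ satisfies \eqref{eq:sum}. In characteristic $2$, condition \eqref{eq:sum} makes the $2q$ elements $s_i$ distinct, which is impossible in $\GF(n)$.

To fix $q_{min}$, attach a combination network, as is done in \cite{Vector}. That is, add $q+1$ relays that read $x_0,x_1$, and for each two of them add a receiver that hears those two and $x_2,\dots,x_m$. This part needs $q+1$ pairwise independent forms in two variables, which exist exactly when $|F|\ge q$. In all there are $1+\binom{2q}{2}+\binom{q+1}{2}=1+q(5q-1)/2$ receivers.
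\end{proof}

\begin{example}
Take $m=5$, and include $R_I$ whenever $|I|$ is $1$ or $3$. This network has $\omega=6$ and $16$ receivers. Over $\GF(2)$, the choice $s_1=\dots=s_5=1$ is a solution. Over $\GF(3)$, the singletons force $s_i=\pm1$, so three of the $s_i$ are equal and sum to zero. The network is therefore linearly solvable over $\GF(2)$ but not over $\GF(3)$.
\end{example}

It was conjectured in \cite{SYLL} that no such network exists, and the preprint \cite{Ambadi} claims a proof of that conjecture. The example shows that the claim is incorrect. The argument in \cite{Ambadi} treats a binary solution as a representation of a single gammoid, whereas a solution need only give each receiver independent forms.

\section{Summary and Discussions}\label{sec:summary}

Statement $(*)$ fails in every dimension $\omega\ge3$ because a projective plane cannot be mapped into a slightly larger one without flattening a triangle. This proves the main theorem of \cite{SYLL}, including its two pairs of fields, by incidence counting alone. When the dimension may grow, Theorem~\ref{thm:sets} shows that the solvability of every multicast network over one field forces solvability over another only when the second is an extension of the first.

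The earlier constructions keep two advantages. For the pairs $(7,8)$ and $(16,17)$, the networks of \cite{SYLL} are much smaller than ours. Their values of $q^*_{max}$ are also known exactly in dimension $3$, while our exact values in Corollary~\ref{cor:pairs} need large $\omega$. This leaves the following questions.
\begin{itemize}
\item For which $n$ is there a triangle-preserving map from $\PG(2,q)$ to $\PG(2,n)$?
\item Does Theorem~\ref{thm:sets} remain true with $\omega$ bounded independently of $S$?
\item What is the least source dimension of a network that is linearly solvable over $\GF(2)$ but not over $\GF(3)$? It lies between $3$ and $6$.
\end{itemize}

\end{document}
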